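\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hr}{h_{\rm red}}

\begin{document}

\title{Classical quasi-steady state reduction --\\
A short proof of the characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the classical quasi-steady state (QSS) reduction of polynomial differential equations with parameters. Goeke, Walcher and Zerz showed that this reduction is exact precisely when the QSS variety is invariant, and that its error can become arbitrarily small only near parameter values with this property. We give a short proof based on one observation: up to explicit factors, the error of the reduction equals the amount by which the QSS species move along the reduced solution. Both directions of the characterization follow from this two-sided estimate. The quantitative statements of the original theorem are recovered as well, the lower bound with a better constant. We add brief treatments of the algebraic description of QSS parameter values and of the agreement with singular perturbation reduction.
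\end{abstract}

\section{Introduction and overview}
To reduce a chemical reaction network by the classical {\em quasi-steady state (QSS)} method, one selects some species and replaces their differential equations by the condition that their net production rates vanish. This condition defines the {\em QSS variety}, on which the reduced system evolves. The procedure is not quite consistent with its own premise. The selected concentrations were treated as constant, yet they must follow the other variables in order to stay on the variety. We call their displacement along a reduced solution its {\em drift}.

The main result of Goeke, Walcher and Zerz \cite{gwz} (Propositions 1 and 2 there, with the subsequent Corollary) says when the procedure is valid. Call a parameter a {\em QSS parameter value} if the QSS variety is invariant for the full system. Then the reduction is exact at QSS parameter values and nowhere else. Its error is bounded from above and from below in terms of the difference of the two vector fields. Finally, a parameter can be approached with error tending to zero if and only if it is a QSS parameter value.

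Our purpose is a simpler proof of this characterization. A reduced solution satisfies the integral equation of the full system except for one term, and this term is its drift. Hence error and drift bound each other (Lemma \ref{drift}), and a question about two solutions becomes a question about one. As in \cite{gwz}, neither attractivity nor a separation of time scales is assumed.

Section 2 recalls earlier work. The whole proof is in Subsections \ref{secdrift} and \ref{secacc}, where Propositions \ref{exact} and \ref{bounds} and the Corollary carry the same numbers as their counterparts in \cite{gwz}. Subsection \ref{seccomp} and Section \ref{secsing} treat the other general results of that paper and are not needed for the characterization. The Appendix lists the textbook facts we use and matches our statements with the original ones.

\section{Remarks on earlier work}
\subsection{Some background}
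The reduction in its familiar form is due to Briggs and Haldane \cite{bh}. It is most often justified by singular perturbation theory, following Heineken et al.\ \cite{hta} and Segel and Slemrod \cite{ss}. Approximate invariance was proposed as a criterion by Schauer and Heinrich \cite{sh} and developed by Noethen and Walcher \cite{nw}; its equivalence with approximate accuracy is the contribution of \cite{gwz}. Feliu et al.\ \cite{flww} quote this equivalence, and for systems linear in the QSS species they write out the invariance condition which appears in Proposition \ref{exact}(b) below. Much finer estimates for the Michaelis--Menten system are given by Eilertsen et al.\ \cite{esw}. We know of no proof of the general characterization other than the original one.

Two ideas behind our argument are old. In chemical kinetics, the error of the approximation is commonly estimated from the rate of change of the QSS species; see Tur\'anyi et al.\ \cite{ttp}. In numerical analysis, two-sided bounds of a global error by an accumulated residual go back to Spijker \cite{spijker}. What we add is that for QSS reduction the accumulated residual is exactly the drift, and that this yields the characterization.

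\subsection{Running example: Michaelis--Menten}
For illustration we use the irreversible Michaelis--Menten system
\begin{equation}\label{mm}
\begin{aligned}
\dot s&=-k_1e_0s+(k_1s+k_{-1})c,\\
\dot c&=k_1e_0s-(k_1s+\kappa)c,
\end{aligned}
\end{equation}
with nonnegative parameters and $\kappa:=k_{-1}+k_2>0$. The QSS assumption for $c$ gives $c=k_1e_0s/(k_1s+\kappa)$ and $\dot s=-k_2c$. Along a reduced solution one therefore has
\begin{equation}\label{mmq}
\dot c=-\frac{k_1^2e_0^2k_2\kappa s}{(k_1s+\kappa)^3}.
\end{equation}
This is the rate at which the drift builds up.

\section{The characterization of QSS reduction}
\subsection{Notation}
We consider
\begin{equation}\label{sys}
\dot x=h(x,\pi),\qquad x\in\R^n,\quad\pi\in\R^m,
\end{equation}
with polynomial $h$, and omit $\pi$ when it is fixed. For $1\le r<n$ we split $x=(x^{[1]},x^{[2]})\in\R^r\times\R^{n-r}$, and likewise $h$. The entries of $x^{[2]}$ are the QSS species. By $D$ and $D_i$ we denote the derivatives with respect to $x$ and $x^{[i]}$. We use the maximum norm and its operator norm.

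Let $Y_\pi$ be the zero set of $h^{[2]}(\cdot,\pi)$. We call a point {\em regular} if $D_2h^{[2]}$ is invertible there. The following notions are those of \cite{gwz}.

\begin{definition}
A {\em QSS variety} at $\pi$ is a nonempty, irreducible, relatively Zariski open set $U\subseteq Y_\pi$ of regular points. It is {\em invariant} if every solution of \eqref{sys} starting in $U$ stays in $U$ for small $|t|$. In this case $\pi$ is a {\em QSS parameter value}. The {\em reduced system}, defined on the set of regular points, is
\begin{equation}\label{red}
\dot z=\hr(z):=\bigl(h^{[1]}(z),\,q(z)\bigr),\qquad
q:=-(D_2h^{[2]})^{-1}\,D_1h^{[2]}\,h^{[1]}.
\end{equation}
\end{definition}

\subsection{Error and drift}\label{secdrift}
The choice of $q$ makes $Dh^{[2]}\,\hr=D_1h^{[2]}\,h^{[1]}+D_2h^{[2]}\,q=0$. So, as noted in \cite{gwz}, reduced solutions which start in $Y_\pi$ stay there. Moreover
\begin{equation}\label{diff}
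\hr=h+(0,q)\quad\text{at the regular points of }Y_\pi.
\end{equation}
Given a regular $y\in Y_\pi$, we always write $x(t)$ and $z(t)$ for the solutions of \eqref{sys} and \eqref{red} with initial value $y$. The {\em error} and the {\em drift} up to time $T$ are
\[
E(T):=\max_{0\le t\le T}\|z(t)-x(t)\|,\qquad
\Delta(T):=\max_{0\le t\le T}\|z^{[2]}(t)-y^{[2]}\|.
\]

\begin{lemma}\label{drift}
If both solutions stay, for $0\le t\le T$, in a set on which $h$ has Lipschitz constant $L$, then
\[
\frac{\Delta(T)}{1+LT}\ \le\ E(T)\ \le\ e^{LT}\Delta(T).
\]
\end{lemma}
\begin{proof}
By \eqref{red} and \eqref{diff} we have $\dot z=h(z)+(0,\dot z^{[2]})$. Subtract $\dot x=h(x)$ and integrate:
\[
z(t)-x(t)=\bigl(0,\,z^{[2]}(t)-y^{[2]}\bigr)+\int_0^t\bigl(h(z(s))-h(x(s))\bigr)\,ds.
\]
The integral has norm at most $L\int_0^t\|z-x\|\,ds\le LT\,E(T)$. The triangle inequality gives the left estimate, and Gronwall's inequality gives the right one.
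\end{proof}

\subsection{Exact and approximate accuracy}\label{secacc}
We begin with the case of zero drift.

\begin{proposition}\label{exact}
For a QSS variety $U$ at $\pi$ the following are equivalent.
\begin{enumerate}[(a)]
\item $U$ is invariant.
\item $q=0$ on $U$; equivalently, $D_1h^{[2]}\,h^{[1]}=0$ on $U$.
\item For every $y\in U$ one has $z=x$, on the whole interval about $0$ on which $x(t)$ exists and is regular.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y\in U$. Since $U$ is open in $Y_\pi$, we have $z(t)\in U$ for small $|t|$, so (c) implies (a). Given (a), differentiate $h^{[2]}(x(t))=0$ at $t=0$ and use $\dot x^{[2]}(0)=0$ to get (b). Given (b), equation \eqref{diff} shows that $z$ solves \eqref{sys} for small $|t|$, so $z=x$ there. The identity $\dot x=\hr(x)$ extends to the whole interval by analyticity, which is (c).
\end{proof}

Next come the error bounds. By \eqref{diff}, $\|q\|=\|h-\hr\|$ on $Y_\pi$.

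\begin{proposition}\label{bounds}
Let $y\in Y_\pi$ be regular.
\begin{enumerate}[(a)]
\item Let $x$ exist on $[0,T]$, and let $K$ be a compact set containing all points within distance $\eta>0$ of $x([0,T])$. Assume that $h$ has Lipschitz constant $L$ on $K$, and that all points of $K\cap Y_\pi$ are regular, with $\|q\|\le\delta$ there. If $\delta Te^{LT}<\eta$, then $z$ exists on $[0,T]$ and
\[
E(T)\le\delta Te^{LT}.
\]
\item Let $\rho,L,R>0$ and $\|q(y)\|\ge2\rho$. Assume that the closed ball of radius $\rho/(2L)$ about $y$ consists of regular points, and that $\|h\|,\|\hr\|\le R$ and $\|Dh\|,\|D\hr\|\le L$ on it. Then both solutions exist and stay in this ball up to $t^*:=\rho/(2LR)$, and
\[
\|z(t^*)-x(t^*)\|\ge\frac{3\rho^2}{4LR}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) As long as $t\le T$ and $E(t)\le\eta$, the solution $z$ runs in the compact set $K\cap Y_\pi$ of regular points. Then $\Delta(t)\le\delta t$, and Lemma \ref{drift} gives $E(t)\le\delta Te^{LT}<\eta$. Hence $E$ never reaches $\eta$, and $z$ continues up to time $T$.

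(b) At speed at most $R$, neither solution can leave the ball before $t^*$. There $\ddot x=Dh\,h$ and $\ddot z=D\hr\,\hr$ have norm at most $LR$. At $t=0$ the difference $z-x$ vanishes and has derivative $(0,q(y))$. By Taylor's formula, $\|z(t)-x(t)\|\ge2\rho t-LRt^2$ for $0\le t\le t^*$. Put $t=t^*$.
\end{proof}

Now let the parameter vary, and fix a QSS variety $U$ at $\pi^*$. Let $A\subseteq\R^n$ be a compact neighborhood of a point of $U$, and let $T>0$. We call $(A,T)$ {\em admissible} if the solutions of \eqref{sys} at $\pi^*$ which start in $A$ exist on $[0,T]$ and avoid the closed set $Y_{\pi^*}\setminus U$. This keeps other branches of $Y_{\pi^*}$ out of the discussion, and it holds whenever $A$ and $T$ are small. Put
\[
\mathcal E(\pi):=\sup\,\{E(T);\ y\in A\cap Y_\pi\},
\]
where the solutions are taken at the parameter $\pi$, and $E(T):=\infty$ if one of them is not defined on $[0,T]$.

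\begin{corollary}
The following are equivalent.
\begin{enumerate}[(a)]
\item $U$ is invariant; that is, $\pi^*$ is a QSS parameter value.
\item For every admissible pair, $\mathcal E(\pi)\to0$ as $\pi\to\pi^*$.
\item For some admissible pair and some sequence $\pi_k\to\pi^*$, one has $\mathcal E(\pi_k)\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (a). Let $S$ be the compact set swept out from $A$ during $[0,T]$ at $\pi^*$. Choose $\eta>0$ so that the closed $2\eta$-neighborhood $K$ of $S$ misses $Y_{\pi^*}\setminus U$. For $\pi$ near $\pi^*$ the solutions of \eqref{sys} from $A$ stay within $\eta$ of $S$, and one Lipschitz constant $L$ serves on $K$. As $\pi\to\pi^*$, points of $K\cap Y_\pi$ can accumulate only in $U$. So they are eventually regular, and $\max_{K\cap Y_\pi}\|q(\cdot,\pi)\|\to0$ by Proposition \ref{exact}. Now Proposition \ref{bounds}(a) gives (b). Clearly (b) implies (c).

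Assume (c), and let $y\in U\cap{\rm int}\,A$. The implicit function theorem provides $y_k\in Y_{\pi_k}$ with $y_k\to y$. For small fixed $t>0$, the full and the reduced solution for $(y_k,\pi_k)$ converge uniformly on $[0,t]$ to those for $(y,\pi^*)$. For the latter we thus have $E(t)=0$, hence $\Delta(t)=0$ by Lemma \ref{drift}, hence $q(y,\pi^*)=\dot z^{[2]}(0)=0$. So the polynomial map $D_1h^{[2]}\,h^{[1]}$ vanishes on $U\cap{\rm int}\,A$, and by irreducibility on $U$. Proposition \ref{exact} gives (a).
\end{proof}

This completes the proof of the characterization.

\begin{example}
By \eqref{mmq} and Proposition \ref{exact}, the QSS parameter values of \eqref{mm} for complex are those with $e_0k_1k_2=0$. Now fix positive rate constants, $T>0$ and $s(0)>0$, start on the QSS variety, and let $e_0\to0$. The reduced solution has $s(t)=s(0)+O(e_0)$ on $[0,T]$, so by \eqref{mmq} its drift has exact order $e_0^2$. By Lemma \ref{drift} the error has exact order $e_0^2$ too. A lower bound of the type in Proposition \ref{bounds}(b), with $L$ and $R$ fixed, only gives order $e_0^4$.
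\end{example}

\subsection{Algebraic conditions}\label{seccomp}
Abbreviate $p:=D_1h^{[2]}\,h^{[1]}$. If $U$ is invariant, then the Lie derivative $Dh^{[2]}\,h=p+D_2h^{[2]}\,h^{[2]}$ vanishes on $U$. The derivative of each of its entries therefore annihilates the tangent space ${\rm Ker}\,Dh^{[2]}$, and so lies in the row space of $Dh^{[2]}$. These are the necessary conditions of \cite{gwz}, Proposition 3(a).

By Proposition \ref{exact} and irreducibility, they are sufficient when imposed on a nonempty open part of $U$. A single regular point, which the wording of \cite{gwz}, Proposition 3(b) would allow, is not enough. For
\[
\dot x_1=1,\qquad \dot x_2=x_1^3-x_2
\]
they all hold at the origin, although $q=3x_1^2$. A criterion at one point is obtained by including higher derivatives. With $d:=\det D_2h^{[2]}$, define derivations of $\R[x,\pi]$ by
\[
X_i\phi:=d\,\frac{\partial\phi}{\partial x_i}-D_2\phi\cdot{\rm adj}(D_2h^{[2]})\,\frac{\partial h^{[2]}}{\partial x_i},\qquad1\le i\le r.
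\]
Let $I$ be the ideal generated by the entries of $p$ and their iterated images under the $X_i$. As usual, finitely many generators are found by applying the $X_i$ until the ideal stops growing.

\begin{proposition}
Let $U$ be a QSS variety at $\pi$, and $y\in U$. Then $U$ is invariant if and only if $(y,\pi)$ is a zero of $I$.
\end{proposition}
\begin{proof}
Near $y$ the functions $x_1,\dots,x_r$ are analytic coordinates on $U$, in which $X_i$ acts as $d\cdot\partial/\partial x_i$. Since $d(y,\pi)\ne0$, induction on the order shows that $(y,\pi)$ is a zero of $I$ exactly when the Taylor series of $p|_U$ at $y$ vanishes. This means $p=0$ on $U$ near $y$, or equivalently on all of $U$. Apply Proposition \ref{exact}.
\end{proof}

\subsection{A comparison of the proofs}
The argument in \cite{gwz} has three separate supports. Exactness is derived from invariance criteria (Lemma 2 there), whose proof appeals to Hadamard's lemma and to local rings. The upper bound is quoted from a perturbation theorem for differential equations. The lower bound is built up in Lemmas 3 and 4 there, by selecting a coordinate, controlling its sign, and estimating an auxiliary function of two points; the necessity part of the Corollary rests on this bound.

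Here the invariance criteria are not needed, and the upper bound is proved, with an explicit constant. Both directions of the Corollary use Lemma \ref{drift}, which involves no bound on $\hr$ or its derivative. Proposition \ref{bounds}(b) is no longer needed for the Corollary, and its proof is one application of Taylor's formula.

\section{Structure and singular perturbation reduction}\label{secsing}
On an invariant QSS variety one has $\dot x^{[2]}=h^{[2]}=0$. Its intersection with any level set of a QSS species is therefore invariant, which is Proposition 4 of \cite{gwz}.

For the comparison with singular perturbations, let the QSS variety $U$ at $\pi^*$ consist of stationary points and be open in an affine subspace $x^{[2]}={\rm const}$. Put $\pi=\pi^*+\epsilon\sigma$ with $\sigma\in\R^m$. At a point of $U$, and at $\epsilon=0$, let $J:=Dh$ and $w:=\partial h/\partial\epsilon$. Since $D_1h=0$ and $D_2h^{[2]}$ is invertible, ${\rm Ker}\,J=\R^r\times\{0\}$ is complementary to ${\rm Im}\,J$. The Tikhonov--Fenichel reduction is the equation $\dot x=\epsilon\,Qw$ on $U$, where $Q$ projects onto ${\rm Ker}\,J$ along ${\rm Im}\,J$; see \cite{fenichel,fkw}. The following is Proposition 5 of \cite{gwz}. Another proof, by way of a general reduction formula, is in Feliu et al.\ \cite{fkw}.

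\begin{proposition}
In this setting the QSS reduction and the Tikhonov--Fenichel reduction agree to first order in $\epsilon$.
\end{proposition}
\begin{proof}
Solve $h^{[2]}=0$ locally as $x^{[2]}=\Psi(x^{[1]},\epsilon)$. The QSS reduction $\dot x^{[1]}=F(x^{[1]},\epsilon)$ is defined by $(F,0)=h(x^{[1]},\Psi,\pi^*+\epsilon\sigma)$, and $F=0$ at $\epsilon=0$. Differentiation at $\epsilon=0$ gives
\[
(\partial_\epsilon F,0)=w+J\cdot(0,\partial_\epsilon\Psi).
\]
The left side lies in ${\rm Ker}\,J$, so applying $Q$ yields $(\partial_\epsilon F,0)=Qw$.
\end{proof}

\section{Appendix}
\subsection{Some standard facts}
Besides the implicit function theorem and Taylor's formula, the proof of the characterization uses the following.
\begin{itemize}
\item Solutions of an analytic differential equation are unique and analytic in $t$, and they can be continued while they stay in a compact subset of the domain. The local flow has an open domain of definition and is continuous in time, initial value and parameter.
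\item Gronwall's inequality: if $u$ is continuous, $L\ge0$ and $u(t)\le a+L\int_0^tu(s)\,ds$ on $[0,T]$, then $u(t)\le ae^{Lt}$.
\item A polynomial which vanishes on a nonempty Euclidean open subset of a QSS variety $U$ vanishes on $U$. Indeed $U$ is a semialgebraic manifold of dimension $r$, so its Zariski closure has dimension $r$. This closure is irreducible, so its proper algebraic subsets have smaller dimension and contain no open piece of $U$; see \cite{bcr}, Section 2.8.
\end{itemize}

\subsection{The statements in their original form}
Numbers refer to the arXiv text of \cite{gwz}. Proposition 1 there is the equivalence of (a) and (c) in Proposition \ref{exact}.

In Proposition 2(a) there, one is given an open set $V$ containing $x([0,T])$. By continuity of the flow, $y$ has a compact neighborhood $A$ whose solutions sweep out a compact set $S\subseteq V$ during $[0,T]$; this is assertion (i). Let $K\subseteq V$ be a closed $\eta$-neighborhood of $S$, and $L$ a Lipschitz constant for $h$ on $K$. Given $\epsilon>0$, put
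\[
\delta:=\frac{\min(\eta,\epsilon)}{2Te^{LT}}.
\]
If $\|h-\hr\|<\delta$ on $V$, then Proposition \ref{bounds}(a) applies to every initial value in $A\cap Y_\pi$. The reduced solution stays in $V$ and the error is less than $\epsilon$; these are assertions (ii) and (iii). The hypotheses of Proposition 2(b) there imply those of Proposition \ref{bounds}(b), and the bound asserted there is $\rho^2/(2LR)$. (The ball is to be taken closed, as in Lemma 3 there.)

The Corollary there concerns neighborhoods $A\subseteq V$ of a point $y^*\in U$, where $V$ consists of regular points at $\pi^*$ and the full solutions from $A$ stay in $V$ up to time $T$. It says that $\pi^*$ is a QSS parameter value if and only if, for suitable $\pi_k\to\pi^*$, the reduced solutions starting on the QSS variety at $\pi_k$ stay in $V$ and have error tending uniformly to zero. Here that variety is understood to be the branch which continues $U$ near $y^*$. Initial values are understood to lie in $A$. (The text has $V$ at this place, but solutions starting near the boundary of $V$ may leave it even when the reduction is exact.)

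If $\pi^*$ is a QSS parameter value, this condition holds with $\pi_k=\pi^*$ by Proposition \ref{exact}, whether or not $(A,T)$ is admissible. For admissible pairs our Corollary gives vanishing error along every sequence. Conversely, if the condition holds, shrink $A$ and $T$ to an admissible pair and use the implication from (c) to (a). Its proof needs only the initial values $y_k$, and these may be chosen in any dense subset of the branch.

\end{document}
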